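\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\H{\mathcal H}
\def\L{\mathcal L}
\def\G{\mathcal G}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\Qc{\overline Q}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1. #2.} }

\begin{document}

\title[Area-strict limits of planar BV homeomorphisms]{A short proof of the classification of area-strict limits of planar BV homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

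\begin{abstract}
Campbell, Kauranen and Radici proved that a planar $BV$ map which is the identity on the boundary of a square is an area-strict limit of diffeomorphisms exactly when it satisfies the no-crossing $BV$ condition. They also showed that a stronger form of the condition, and a weaker form of convergence, lead to the same maps. We give a short proof of their theorem. One elementary inequality for triangulated convex polygons replaces the three extension theorems of the original argument. Applied on thin rectangles, it handles the absolutely continuous and the singular part of the derivative at once.
\end{abstract}

\maketitle

\section{Introduction}

An elastic deformation should be injective, but a limit of deformations with bounded energy may collapse part of the body, open a cavity or crack. One would like to recognize such limits from their own properties. In the plane, Iwaniec and Onninen \cite{IO} identified the limits of $W^{1,p}$ homeomorphisms, $p\geq2$, with the monotone maps. De Philippis and Pratelli \cite{PP} treated every $1\le p<\infty$, starting from the approximation method of Hencl and Pratelli \cite{HP}. Their answer is the \emph{no-crossing} condition: on systems of curves, the map has to be a uniform limit of injective maps.

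Cracks call for the space $BV$. Pratelli and Radici \cite{PR1,PR2} approximated $BV$ homeomorphisms by diffeomorphisms, and the singularities of strict limits were studied in \cite{CHKR}. Campbell, Kauranen and Radici then adapted the no-crossing condition to $BV$. They used it to classify first the m-strict limits \cite{CKR1} and then the area-strict limits \cite{CKR2}.

We recall these notions. Write $Df=\nabla f\,\L^2+D^sf$ and suppose that $f_k\to f$ in $L^1(U)$. The convergence is \emph{strict} if $|Df_k|(U)\to|Df|(U)$, and \emph{m-strict} if
$$
|D_1f_k|(U)+|D_2f_k|(U)\to|D_1f|(U)+|D_2f|(U).
$$
It is \emph{area-strict} if it is strict and $Df_k=\mu_k+\nu_k$, where $|\mu_k-\nabla f\,\L^2|(U)\to0$ and $|\nu_k|(U)\to|D^sf|(U)$.

On a typical grid of horizontal and vertical lines, $f$ has finite variation. Filling each jump with a segment turns it into a continuous map of the grid. The $NCBV$ condition asks that this map be a uniform limit of continuous injective maps, and the $NCBV^+$ condition asks the same for grids of arbitrary segments. The definitions are in Section~\ref{grids}, where we also spell out two conventions that are tacit in \cite{CKR2}.

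Let $Q(x,r)$ be the open square with centre $x$ and side $2r$, and let $Q=Q(0,1)$. We prove the following result, which is \cite[Theorem~1.1]{CKR2}.

\begin{thm}\label{main}
For a map $f\in BV(Q;\Qc)$ whose trace on $\partial Q$ is the identity, the following are equivalent:
\begin{enumerate}
\item $f$ satisfies the $NCBV$ condition;
\item $f$ satisfies the $NCBV^+$ condition;
\item $f$ is an area-strict limit of diffeomorphisms $f_k\in BV(Q;Q)$ with $f_k=\id$ on $\partial Q$;
\item $f$ is a weak* and m-strict limit of diffeomorphisms $f_k\in BV(Q;Q)$ with $f_k=\id$ on $\partial Q$.
\end{enumerate}
\end{thm}

The proof in \cite{CKR2}, the only earlier one known to us, takes the implication (4)$\Rightarrow$(1) from \cite{CKR1}. To reach (3) it sorts dyadic squares into five classes, adds auxiliary guidelines, and applies three substantial extension theorems: \cite[Theorem~2.1]{HP}, \cite[Theorem~3.7]{C} and the main result of \cite{CKR3}. We use none of these, and all our cells are treated alike. We quote only standard facts on $BV$ maps, including Alberti's rank-one theorem, classical results on plane maps, and the smoothing of piecewise affine homeomorphisms.

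\subsection{Overview of the proof}
The main point is an inequality. If a convex polygon $P$ is triangulated by diagonals \emph{in any way}, and the real function $w$ is affine on each triangle, then
\begin{equation}\label{key}
\int_P|Dw|\leq\tfrac14\Per(P)\Var(w;\partial P).
\end{equation}
To extend an injective boundary map, we triangulate the polygon bounded by its image and copy the diagonals to $P$. The resulting homeomorphism $g$ is a linear interpolation of its boundary values. So \eqref{key} applies to every component of $g-Ax$, for every matrix $A$.

Now tile a region by rectangles of size $\eta\delta\times\delta$, with $\eta$ small. The factor in \eqref{key} is about $\delta/2$, and each side is counted twice. Thus the variation along the lines spaced $\delta$ apart gets the weight $\delta$, and no constant is lost. The other lines get a weight that is too large by the factor $1/\eta$, but they can be made to carry almost no variation. Subtracting $Ax$ removes the absolutely continuous part, and the rank-one theorem provides a direction in which the singular part is negligible.

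Two more steps supply the boundary values. In Section~\ref{equiv} we pass from straight grids to arbitrary ones. We extend an injective approximation to a homeomorphism of the square and observe that it approximates $f$ on the other grid too, except at finitely many large jumps. In Lemma~\ref{tight} we shorten injective approximations by replacing arcs with chords.

The general plan (injective map on a grid, extension to the cells, smoothing) is that of \cite{HP,PP,CKR1,CKR2}. The arrival grid and the bent chords in Lemma~\ref{tight} come from \cite{PP}. Covering a grid by small rectangles and making detours at large jumps are ideas of \cite{CKR2}. The rank-one theorem is used to orient the construction in \cite{PR2,CKR2}. Copying a triangulation to a convex polygon is a classical device, see \cite{ASS}. What we believe to be new is \eqref{key} and its use on thin cells.

\section{Preliminaries}

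Polygons are closed, an \emph{embedding} is a continuous injective map, and piecewise linear or affine maps have finitely many pieces. We write $\Var(w;S)$ for the pointwise variation of $w$ along a finite union $S$ of segments, and $L(\gamma)$ for the length of $\gamma$. Matrices carry the Euclidean norm.

\subsection{Extension theorems}
We use three known results.

\begin{thm}\label{classical}\
\begin{enumerate}[\rm(a)]
\item {\rm(Schoenflies; see \cite{M}.)} An embedding of the boundary of a polygon $P$ into $\R^2$ extends to an embedding of $P$. Every such extension maps the interior of $P$ onto the Jordan domain bounded by the image of $\partial P$.
\item {\rm(Rad\'o--Kneser--Choquet \cite[Section~3.1]{D}, transplanted by a Riemann map.)} If $\Omega$ is a Jordan domain, the harmonic extension of a homeomorphism $\partial\Omega\to\partial Q$ is a homeomorphism $\overline\Omega\to\Qc$.
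\item {\rm(Mora-Corral and Pratelli \cite{MP}.)} A piecewise affine homeomorphism of $\Qc$ is a $W^{1,1}$ limit of smooth diffeomorphisms of $Q$ with the same boundary values.
\end{enumerate}
\end{thm}

\begin{lemma}\label{triangles}
Let a convex polygon $P$ be triangulated by diagonals joining its corners. Then \eqref{key} holds for every continuous $w:P\to\R$ that is affine on each triangle.
\end{lemma}

\begin{proof}
Suppose first that $w=1$ on a run of consecutive corners and $w=0$ on the others, with $\Var(w;\partial P)=2$. If a diagonal joins two corners with the same value, then $w$ is constant on one side of it. Cutting off that side does not change the integral and does not increase the perimeter. So we may assume that there is no such diagonal. A triangle $T$ on which $w$ is not constant has exactly one side $b_T$ with equal values at its ends, and $\int_T|Dw|=\frac12|b_T|$. The $b_T$ are distinct sides of $P$, so $\int_P|Dw|\leq\frac12\Per(P)$.

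In general we may assume that $\min w=0$. Let $w_t$ be affine on each triangle, equal to $1$ at the corners where $w>t$ and to $0$ at the others. Then
$$
w=\int_0^\infty w_t\,dt,\qquad \Var(w;\partial P)=\int_0^\infty\Var(w_t;\partial P)\,dt .
$$
Each $w_t$ is a sum of $\frac12\Var(w_t;\partial P)$ functions of the first kind, and \eqref{key} follows.
\end{proof}

\begin{thm}\label{ext}
Let $P$ be a convex polygon, $\phi:\partial P\to\R^2$ a piecewise linear embedding, $A$ a $2\times2$ matrix and $\eps>0$. Then $\phi$ extends to a piecewise affine embedding $g:P\to\R^2$ such that, for every unit vector $u$,
$$
\int_P|D\langle g-Ax,u\rangle|\leq\tfrac14\Per(P)\Var(\langle\phi-Ax,u\rangle;\partial P)+\eps .
$$
\end{thm}

\begin{proof}
Let $x_1,\dots,x_n$ be the corners of $P$ and the break points of $\phi$, in cyclic order. Triangulate the simple polygon with vertices $\phi(x_1),\dots,\phi(x_n)$ by diagonals. If every $x_i$ is a corner of $P$, the corresponding diagonals of $P$ give an isomorphic triangulation. Let $g$ be the simplicial homeomorphism between the two, and apply Lemma~\ref{triangles} to $\langle g-Ax,u\rangle$.

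Otherwise move each remaining $x_i$ slightly outwards, onto a nearly straight circular arc spanning its side. The new points $x_i'$ are the corners of a convex polygon $P'$. Fix an interior point $c$ of $P$, and let $\Theta:P\to P'$ map each triangle $c\,x_ix_{i+1}$ affinely onto $c\,x_i'x_{i+1}'$. Extend $\phi\circ\Theta^{-1}$ to $g'$ on $P'$ as above, and put $g=g'\circ\Theta$. Then
$$
g-Ax=(g'-Ax)\circ\Theta+A(\Theta-\id),
$$
and $\Theta\to\id$ in $W^{1,\infty}$ as $x_i'\to x_i$. So the estimate on $P'$ gives the one on $P$.
\end{proof}

\subsection{Curves and $BV$ maps}
The Fr\'echet distance $d(\alpha,\beta)$ of two curves is the infimum of $\|\alpha\circ s-\beta\circ s'\|_\infty$ over continuous nondecreasing surjections $s,s'$ from $[0,1]$ onto the parameter intervals. The infimum does not change if $s,s'$ are required to be homeomorphisms.

Let $w$ have finite variation on an oriented segment or polygonal path $e$. The \emph{completed curve} $w[e]$ follows $w$ and, at each discontinuity $t$, runs straight from $w(t-)$ to $w(t)$ and on to $w(t+)$. Its length is $\Var(w;e)$.

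The next two lemmas are variants of \cite[Lemma~3.10]{CKR2} and \cite[Proposition~2.3]{CHKR}.

\begin{lemma}\label{inscribed}
Let $\gamma$ be Lipschitz with constant speed on each of finitely many segments. Let $p$ be affine on each of them and agree with $\gamma$ at their ends. Then
$$
\int|\gamma'-p'|\leq\sqrt{2L(\gamma)\,\big(L(\gamma)-L(p)\big)} .
$$
In particular, the right side bounds the Fr\'echet distance between a rectifiable curve $\gamma$ and an inscribed polygon $p$.
\end{lemma}

\begin{proof}
On a segment of length $a$, where $\gamma$ and $p$ have lengths $l$ and $c$, we have $\int|\gamma'-p'|^2=(l^2-c^2)/a$. Hence $\int|\gamma'-p'|\leq\sqrt{2l(l-c)}$ there. Sum and use the Cauchy--Schwarz inequality.
\end{proof}

A $BV$ map is always identified with its precise representative. Let $U$ be bounded, convex and open, and let $v$ be a unit vector. By the slicing theorems \cite[Section~3.11]{AFP}, on almost every line $\ell$ parallel to $v$ the pointwise and distributional variations of $w\in BV(U)$ agree, and
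\begin{equation}\label{slicing}
\int\Var(w;\ell\cap U)\,d\ell=|D_vw|(U).
\end{equation}
By Reshetnyak's continuity theorem \cite[Theorem~2.39]{AFP}, strict convergence implies m-strict convergence.

\begin{lemma}\label{slices}
Let $w_k\to w$ m-strictly in $BV(U;\R^2)$. Along a subsequence, almost every horizontal or vertical line $\ell$ has the following property. If $w|_\ell$ is continuous at the ends of a segment $e\subset\ell\cap U$, then $d(w_k[e],w[e])\to0$.
\end{lemma}

\begin{proof}
Along a subsequence, $w_k\to w$ in $L^1$ on almost every such line. The variations $V_k(\ell)$ and $V(\ell)$ of $w_k$ and $w$ on $\ell\cap U$ then satisfy $\liminf V_k\geq V$, and their integrals over the two families of lines converge by \eqref{slicing}. Dominated convergence gives $(V-V_k)^+\to0$ in $L^1$. So $V_k\to V$ in $L^1$ and, along a further subsequence, almost everywhere.

Fix such a line. Lower semicontinuity on the two components of $(\ell\cap U)\setminus e$ gives $\limsup\Var(w_k;e)\leq\Var(w;e)$ for every $e$ as in the statement. Taking $e$ short, we see that $w_k\to w$ at each continuity point of $w|_\ell$. Use continuity points to inscribe in $w[e]$ a polygon of almost full length. The corresponding polygons in $w_k[e]$ converge to it, so for large $k$ they also have almost full length. Now apply Lemma~\ref{inscribed}.
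\end{proof}

From now on $f$ is as in Theorem~\ref{main}, and we set $f=\id$ on $\R^2\setminus Q$. The trace condition gives $|Df|(\partial Q)=0$.

We call a point $x$ \emph{tame} if, as $r\to0$, the maps $y\mapsto f(x+ry)$ converge strictly on $B(0,3)$ to a map of the form
$$
f_0(y)=f^\pm(x)\quad\text{for }\pm\langle y,\nu(x)\rangle>0,\qquad |\nu(x)|=1 .
$$
Then $f(x)=\frac12(f^+(x)+f^-(x))$. A tame point is \emph{regular} if $f^+(x)=f^-(x)$, and a \emph{jump point} otherwise.

$\H^1$-almost every point is tame. Indeed, the $L^1$ convergence is the Federer--Vol'pert theorem \cite[Theorem~3.78]{AFP}. The convergence of the variations says that $|Df|(B(x,r))/2r\to|f^+(x)-f^-(x)|$, which holds $\H^1$-almost everywhere by \cite[Proposition~3.92]{AFP} and the density theorems \cite[Theorems~2.56 and~2.83]{AFP}.

Below, rectangles $R$ are open, have sides parallel to the axes, and are parametrized by the four coordinates of their sides.

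\begin{lemma}\label{rectangles}
Let $x$ be tame and $\sigma>0$, and let $I_x$ be the segment from $f^-(x)$ to $f^+(x)$. If $x$ is a jump point, fix a vector $\tau$ with $\langle\tau,\nu(x)\rangle>0$. There are arbitrarily small $r>0$ for which a non-null set of rectangles $R$, with $Q(x,r)\subset R\subset Q(x,2r)$, satisfies:
\begin{enumerate}[\rm(a)]
\item $f(\partial R)$ lies within distance $\sigma$ of $I_x$;
\item if $x$ is a jump point and the line $x+\R\tau$ enters $R$ at $p$ and leaves it at $q$, then $d(f[\alpha],I_x)<\sigma$ for either arc $\alpha$ of $\partial R$ from $p$ to $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{slices} to the maps $f(x+r_k\,\cdot)\to f_0$, where $r_k\to0$. Almost every rectangle $R_0$ between $Q(0,1)$ and $Q(0,2)$ has its sides on lines given by that lemma, and has no corner on the line $\nu(x)^\perp$. So the completed curves converge along every arc of $\partial R_0$ whose ends are off $\nu(x)^\perp$. An arc joining the two sides of this line crosses it once, so the completed curve of $f_0$ along it is $I_x$. Thus $x+r_kR_0$ satisfies (a) and (b) for all large $k$. Hence, for infinitely many $k$, this is true for a non-null set of $R_0$.
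\end{proof}

\section{The NCBV property}

\subsection{$BV$ maps on grids}\label{grids}

A \emph{grid} $\Gamma$ is a finite union of segments in $\Qc$ that contains $\partial Q$. We cut it into \emph{edges} which meet only at their ends, the \emph{vertices}. An edge is \emph{inner} if it is not contained in $\partial Q$, and $\Gamma^\circ$ is the union of the inner edges. A grid is \emph{straight} if it consists of $\partial Q$ and segments $\{x_i\}\times[-1,1]$ and $[-1,1]\times\{y_j\}$. ``Almost every straight grid'' refers to the coordinates $x_i,y_j$, for any given number of lines.

\begin{definition}
A grid is \emph{good} if
\begin{enumerate}[(i)]
\item $f$ has finite variation on every inner edge;
\item all points of $\Gamma^\circ$ are tame, and the ends of inner edges are regular;
\item no inner edge is orthogonal to $\nu(x)$ at a jump point $x$ lying on it.
\end{enumerate}
\end{definition}

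The boundary of a small rectangle around $x\in\Gamma^\circ$ crosses every edge leaving $x$. So Lemma~\ref{rectangles} shows that, on a good grid, the one-sided limits of $f$ at $x$ are $f^\pm(x)$. In particular $f|_\Gamma$ is continuous at the regular points, and the sizes of the jumps on $\Gamma^\circ$ have a finite sum.

Almost every line in a given direction $v$ consists of tame points and satisfies (i) and (iii). For (iii), note that the part of the rectifiable jump set where $\nu\perp v$ has a null projection along $v$. Moreover, $\L^2$-almost every point of the plane and $\H^1$-almost every point of a good grid is regular. Hence almost every straight grid is good.

The \emph{geometric representative} of $f$ on a good grid is the map $h:\Gamma\to\Qc$ which traces $f[e]$ on each edge $e$, with parameter proportional to arc length on $e$ plus the variation of $f$. It is Lipschitz, and it agrees with $f$ at the vertices and on $\partial Q$.

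\begin{definition}
The map $f$ satisfies the $NCBV$ condition if, for every good straight grid $\Gamma$ and every $\sigma>0$, there is an embedding $H:\Gamma\to\R^2$ with $|H-h|<\sigma$. It satisfies the $NCBV^+$ condition if this holds for every good grid.
\end{definition}

Since $H$ may be reparametrized on each edge, it is equivalent to ask that $d(H[e],f[e])<\sigma$ for all edges $e$. It also does not matter how the edges are subdivided.

\begin{remark}
These are the notions of \cite{CKR2}, except that we allow vertices of any degree and make two conventions explicit.

First, $\partial Q$ is part of every grid, as it is for the grid used in \cite[Section~4]{CKR2}. Otherwise nothing would keep the approximations from leaving $Q$ and passing round the end of a line.

Second, good grids avoid the $\H^1$-null set of points that are not tame. The definitions in \cite{CKR2} list pointwise conditions only at the vertices and on the jump set, but Section~3.2 there uses, at every point of the grid, either a small density of $|Df|$ or the strict convergence of the blow-ups. Some such convention is needed. A $W^{1,1}$ limit of diffeomorphisms that opens a non-convex cavity has an empty jump set. Yet it jumps along a line through the cavitation point, and the segment filling this jump can cross the image of a nearby line.

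The choice of the null set is immaterial, since we use the hypothesis only on almost every straight grid.
\end{remark}

A \emph{drawing} of $\Gamma$ is an embedding $\Gamma\to\Qc$ that is the identity on $\partial Q$. A good grid is \emph{drawable} if $h$ is a uniform limit of drawings. These can be taken piecewise linear, by the usual polygonal approximation of plane graphs \cite[Chapter~6]{M}. A subgrid of a drawable grid is drawable.

\begin{lemma}\label{boundary}
If $f$ satisfies the $NCBV$ condition, then almost every straight grid is drawable.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is good and has inner lines in both directions, so that $\Gamma\setminus\partial Q$ is connected. Let $H$ be an embedding with $|H-h|<\sigma<\frac12$. The Jordan domain $\Omega$ bounded by $H(\partial Q)$ contains $(1-\sigma)Q$, as the winding number shows. The set $H(\Gamma\setminus\partial Q)$ lies either inside or outside $\Omega$.

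If it lies outside, then $H(\Gamma)$ is within $C\sigma$ of $\partial Q$. Composing with the inversion $y\mapsto y/|y|_\infty^2$ changes $H$ by at most $C\sigma$ and exchanges inside and outside. So we may assume that $H(\Gamma)\subset\overline\Omega$.

Let $\Psi:\overline\Omega\to\Qc$ be the harmonic extension of $H^{-1}|_{\partial\Omega}$. It is a homeomorphism by Theorem~\ref{classical}(b), and $|\Psi-\id|\leq C\sigma$ by the maximum principle. So $\Psi\circ H$ is a drawing within $C\sigma$ of $h$.
\end{proof}

\begin{lemma}\label{glue}
Let $\Gamma$ be the union of the boundaries of convex polygons that tile $\Qc$, and let $H$ be a drawing of $\Gamma$. Extend $H|_{\partial P}$ to an embedding of each tile $P$ in any way. The result is a homeomorphism of $\Qc$.
\end{lemma}

\begin{proof}
Let $\Omega_P\subset Q$ be the Jordan domain bounded by $H(\partial P)$. Given $x\in\Gamma\setminus P$, choose a linear function $\Lambda$, constant on no edge, with $\Lambda(x)>\max_P\Lambda$. The tiles have angles at most $\pi$, so from each point of $\Gamma\cap Q$ some edge leads in a direction where $\Lambda$ increases. Hence a path in $\Gamma\setminus P$ joins $x$ to a point $y\in\partial Q$. Its image misses $\partial\Omega_P$ and ends at $y\notin\Omega_P$, so $H(x)\notin\Omega_P$.

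Thus the $\Omega_P$ are distinct components of $\R^2\setminus H(\Gamma)$, and the extension is injective. It is onto because it is the identity on $\partial Q$.
\end{proof}

\subsection{From straight grids to all grids}\label{equiv}

\begin{thm}\label{transfer}
If almost every straight grid is drawable, then every good grid is drawable.
\end{thm}

\begin{proof}
Fix a good grid $\Gamma$ and $\sigma>0$. Let $F$ be the finite set of points of $\Gamma^\circ$ where $|f^+-f^-|\geq\sigma$.

\step{1}{Choice of a straight grid}
For each $x\in\Gamma^\circ$ take $r_x$ from Lemma~\ref{rectangles}, with $\tau$ along the edge at jump points. We take it so small that:
\begin{itemize}
\item if $x\notin F$, then $|f-f(x)|<\sigma$ on $\Gamma^\circ\cap Q(x,2r_x)$;
\item the closures of the squares $Q(x,2r_x)$, $x\in F$, are disjoint, lie in $Q$, and each meets $\Gamma$ in a single segment. Moreover $d(f[s],I_x)<\sigma$ for each subsegment $s$, oriented by $\tau$, with $x$ in its interior.
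\end{itemize}
Cover $\Gamma^\circ$ by the squares $Q(x,r_x)$ with $x$ in a finite set $Y\supset F$. A product of non-null sets is non-null. So we can choose rectangles $R_x$, $x\in Y$, as in Lemma~\ref{rectangles}, such that the lines through their sides cut out a drawable straight grid $\Sigma$. For $x\in F$ write $\Gamma\cap\overline{R_x}=[p_x,q_x]$, and make $p_x,q_x$ vertices of $\Sigma$.

Take a drawing $H$ of $\Sigma$ with $d(H[e],f[e])<\sigma$ on every edge. By Theorem~\ref{classical}(a) and Lemma~\ref{glue}, it extends to a homeomorphism $G$ of the plane that is the identity outside $Q$.

\step{2}{Away from the large jumps}
Let $x\in Y\setminus F$. Lemma~\ref{rectangles}(a) gives $f(\partial R_x)\subset B(f(x),2\sigma)$, so $G(\partial R_x)\subset B(f(x),3\sigma)$. As $G$ is a homeomorphism, $G(R_x)$ lies in the same disc. Therefore
$$
|G-f|<4\sigma\quad\text{on }\ \Gamma^\circ\setminus\bigcup_{x\in F}R_x .
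$$
It follows that $d(G[s],f[s])\leq4\sigma$ for every segment $s$ in this set: let $G$ wait at a point while $f[s]$ runs through the jump at that point.

\step{3}{Detours at the large jumps}
Let $\theta:\Gamma\to\Qc$ map each $[p_x,q_x]$, $x\in F$, homeomorphically onto an arc $\alpha_x$ of $\partial R_x$ from $p_x$ to $q_x$, and let $\theta=\id$ elsewhere. Then $G\circ\theta$ is a drawing of $\Gamma$. In the list
$$
G[\alpha_x],\qquad f[\alpha_x],\qquad I_x,\qquad f\big[[p_x,q_x]\big],
$$
consecutive curves are at distance less than $\sigma$. Together with Step~2, this gives $d((G\circ\theta)[e],f[e])\leq4\sigma$ on every edge of $\Gamma$.
\end{proof}

\section{Construction of an area-strictly converging sequence}

We first improve uniform approximation on a grid to approximation with control of the variation. In the next two statements, $\Gamma$ is a drawable grid in which no two inner edges meet on $\partial Q$.

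\begin{lemma}\label{tight}
For every $\eps>0$ there is a piecewise linear drawing $\phi$ of $\Gamma$ with $|\phi-h|<3\eps$ and $L(\phi)<L(h)+5\eps$.
\end{lemma}

\begin{proof}
We work on $\Gamma^\circ$, and denote its set of vertices by $V$.

\step{1}{An arrival grid}
Let $\G$ be a translate of the square grid of mesh $\kappa$ in the target plane. Put
$$
X=\{x\in\Gamma^\circ:h(x)\in\G\},\qquad E=\{x\in\Gamma^\circ:\dist(h(x),h(V))\leq2\kappa\}.
$$
For almost every translate, $X$ is finite by the area formula, $h(V)$ misses $\G$, and $h(\Gamma^\circ)$ misses the corners of the squares. Also by the area formula, the mean of $\kappa\,\#(X\cap E)$ over all translates is at most $2\int_E|h'|$. This tends to $0$ with $\kappa$, because $h'=0$ almost everywhere on $h^{-1}(h(V))$. We fix $\G$ with the three generic properties and with
\begin{equation}\label{few}
\kappa\,\big(\#(X\cap E)+\#V\big)<\eps .
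\end{equation}
Choose $0<\rho<\kappa/4$ with $11\rho\,\#X<\eps$, so small that the discs $B(z,3\rho)$, $z\in h(X)$, are disjoint, miss $h(V)$, and meet $\G$ in a diameter.

\step{2}{Chords in the discs}
Take a piecewise linear drawing $H$ such that $\|H-h\|_\infty$ is less than $\rho/2$ and less than the distance from $\G$ to the compact set $h(\Gamma^\circ)\setminus\bigcup_zB(z,\rho/2)$. Then
\begin{equation}\label{same}
H(x)\notin\bigcup\nolimits_zB(z,\rho)\ \Longrightarrow\ H(x),\,h(x)\text{ lie in the same open square of }\G .
\end{equation}
Choose $\rho'\in(\rho,2\rho)$ such that the circles $\partial B(z,\rho')$ are transversal to $H(\Gamma^\circ)$ and miss its break points. In each of these discs $H(\Gamma^\circ)$ consists of finitely many disjoint arcs with ends on the circle. Replace each arc by its chord. The ends of disjoint arcs do not interlace, so the chords are disjoint, and they lie in $Q$ by convexity. We obtain a drawing $H_1$ with $|H_1-h|<5\rho$.

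The set $H_1(\Gamma^\circ)$ meets $\G$ only on chords whose ends lie in different squares, once and transversally on each. By \eqref{same}, the parameter interval of such a chord has a point of $X$ in its interior. We parametrize the chord so that it crosses $\G$ at this point. Thus $H_1$ crosses $\G$ only at points of $X$.

\step{3}{Chords in the squares}
In each closed square $K$ of $\G$ we modify $T=H_1(\Gamma^\circ)\cap K$, without moving its points on $\G\cup\partial Q$.

If $K$ contains no point of $H_1(V)$, then $T$ consists of disjoint arcs with ends on $\partial K$. Again we replace each arc by its chord. A chord lying in a side of $K$ is bent inwards, into the two legs of an isosceles triangle. If all these triangles have the same small base angle, the new arcs are disjoint and lie in $Q$. The arc on a parameter interval $[x,x']$, with $x,x'\in X$, then has length at most $|h(x)-h(x')|+11\rho$. So all these arcs together have length less than $L(h|_{\Gamma^\circ})+\eps$.

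If $K$ contains a point of $H_1(V)$, let $K'=K\cap\Qc$. Each point of $T\cap\partial K'$ is the end of exactly one arc of $T$. Shrink $T$ by a homothety centred at an interior point of $K'$, and join each point of $T\cap\partial K'$ to its image by a radial segment. This gives an embedded copy of $T$ with the same ends. We shrink so much that all the shrunken sets together have length less than $\eps$. By \eqref{same}, $K$ also meets $h(V)$, so $H_1$ crosses $\partial K$ only at points of $X\cap E$. Hence there are at most $2\#(X\cap E)+\#V$ radial segments altogether, and by \eqref{few} their total length is less than $3\eps$.

The resulting drawing $\phi$ has the required length, and $|\phi-h|<5\rho+\sqrt2\kappa<3\eps$.
\end{proof}

\begin{prop}\label{phi}
For every $\eps>0$ there is a piecewise linear drawing $\phi$ of $\Gamma$ such that $\int_\Gamma|\phi-f|\,d\H^1<\eps$ and
$$
\Var(\langle\phi-Ax,u\rangle;S)\leq\Var(\langle f-Ax,u\rangle;S)+\eps
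$$
for every union $S$ of edges, every matrix $A$ and every unit vector $u$.
\end{prop}

\begin{proof}
Let $\delta>0$. Subdivide the inner edges at regular points into edges shorter than $\delta$. Let $p$ be affine on each edge and equal to $f$ at the vertices. If the subdivision is fine enough, then $L(p)>L(h)-\delta$. Interpolation does not increase the variation, so the required inequality holds for $p$ with $\eps=0$.

Lemma~\ref{tight}, applied to the subdivided grid, gives piecewise linear drawings $\phi_k$ that converge to $f$ at the vertices and satisfy $\limsup L(\phi_k)\leq L(h)$. Reparametrize them with constant speed on each edge. Their affine interpolants converge to $p$ in $W^{1,1}(\Gamma)$, so Lemma~\ref{inscribed} yields
$$
\limsup_k\int_\Gamma|\phi_k'-p'|\leq\sqrt{2L(h)\delta}.
$$
On each inner edge $e$ we have $|\phi_k-f|\leq L(\phi_k|_e)+\Var(f;e)+o(1)$. Hence $\limsup\int_\Gamma|\phi_k-f|\leq2\delta L(h)$. Take $\delta$ small and then $k$ large.
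\end{proof}

\begin{thm}\label{approx}
If every good grid is drawable, then condition {\rm(3)} of Theorem~\ref{main} holds.
\end{thm}

\begin{proof}
Fix $0<\eta<1$ and write $\lambda=|D^sf|$.

\step{1}{A coarse grid}
By the rank-one theorem (\cite{A}, \cite[Theorem~3.94]{AFP}), $D^sf=M\lambda$, where $M(x)$ is a tensor product of two unit vectors for $\lambda$-almost every $x$. Approximate $\nabla f$ in $L^1(\L^2)$ and $M$ in $L^1(\lambda)$ by continuous maps. We find a good straight grid with open cells $R$, and constant matrices $A_R$, $M_R$, such that
$$
\sum_Re_R<\eta^2,\qquad\text{where}\quad e_R=\int_R|\nabla f-A_R|\,dx+\int_R|M-M_R|\,d\lambda .
$$
We may assume that $M_R$ is a tensor product of unit vectors, since replacing it by a nearest such matrix at most doubles the error.

Fix $R$, write $M_R=u_1\otimes v_1$, and complete these vectors to orthonormal bases $u_1,u_2$ and $v_1,v_2$. Put $w_i=\langle f-A_Rx,u_i\rangle$. On $R$ the measure $D(f-A_Rx)$ differs from $M_R\lambda$ by a measure of mass at most $e_R$. Therefore
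\begin{equation}\label{entries}
|D_{v_1}w_1|(R)\leq\lambda(R)+e_R,\qquad |D_{v_j}w_i|(R)\leq e_R\ \text{ for }(i,j)\neq(1,1).
\end{equation}
For a finite union $S$ of segments in $\overline R$, let $V_R(S)=\Var(w_1;S)+\Var(w_2;S)$.

\step{2}{Thin cells}
Let $\delta>0$. In each $R$ draw the lines parallel to $v_1$ with spacing $\delta$, and the lines parallel to $v_2$ with spacing $\eta\delta$. Call their union $S_R$. By \eqref{slicing} and \eqref{entries}, the mean of $\delta V_R(S_R)$ over all translates of this pattern is
$$
\sum_{i=1}^2\Big(|D_{v_1}w_i|(R)+\frac1\eta|D_{v_2}w_i|(R)\Big)\leq\lambda(R)+\frac{4e_R}{\eta}.
$$
For almost all translates, the coarse grid and the sets $S_R$ form a good grid $\Gamma$ in which no two inner edges meet on $\partial Q$. We fix such translates with
\begin{equation}\label{mean}
\delta V_R(S_R)\leq\lambda(R)+4e_R/\eta\quad\text{for every }R .
\end{equation}
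Each cell $P$ of $\Gamma$ is a convex polygon contained in a rectangle with sides $\eta\delta$ and $\delta$. So $\Per(P)\leq2(1+\eta)\delta$.

\step{3}{Extension}
Let $\eps>0$ and take $\phi$ from Proposition~\ref{phi}. Extend it to each cell $P\subset\overline R$ by Theorem~\ref{ext} with $A=A_R$. By Lemma~\ref{glue} we get a piecewise affine homeomorphism $g$ of $\Qc$ that is the identity on $\partial Q$. Adding the estimates for $u=u_1$ and $u=u_2$, we have
$$
\int_P|Dg-A_R|\leq\tfrac12(1+\eta)\,\delta\,V_R(\partial P)+o(1)\qquad\text{as }\eps\to0 .
$$
The sum of $V_R(\partial P)$ over the cells in $\overline R$ is $2V_R(S_R)+V_R(\partial R)$. Hence, by \eqref{mean},
\begin{equation}\label{energy}
\int_Q|Dg-\nabla f|\leq(1+\eta)\big(\lambda(Q)+4\eta\big)+\eta^2+\delta\sum_RV_R(\partial R)+o(1).
\end{equation}
The last sum is finite and does not depend on $\delta$.

On almost every horizontal chord of a cell $P$, the ends are regular points, and $|g-f|$ is at most its value at one end plus the variation of $g-f$ on the open chord. We integrate, use \eqref{slicing} and $\diam P\leq2\delta$, and sum over the cells. This gives
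\begin{equation}\label{L1}
\|g-f\|_{L^1(Q)}\leq2\delta\,\big(2\eps+|Dg|(Q)+|Df|(Q)\big).
\end{equation}

\step{4}{Convergence}
Let $\eta\to0$, choosing first $\delta$ and then $\eps$ small for each $\eta$. Smooth the maps $g$ by Theorem~\ref{classical}(c). By \eqref{energy} and \eqref{L1} we obtain diffeomorphisms $f_k$, equal to the identity on $\partial Q$, with
$$
f_k\to f\ \text{ in }L^1(Q),\qquad\limsup_k\int_Q|Df_k-\nabla f|\leq|D^sf|(Q).
$$
Thus $\limsup|Df_k|(Q)\leq|Df|(Q)$, and the convergence is strict by lower semicontinuity. It follows that $\int_Q|Df_k-\nabla f|\to|D^sf|(Q)$. So the convergence is area-strict, with $\mu_k=\nabla f\,\L^2$ and $\nu_k=Df_k-\mu_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the condition
\begin{itemize}
\item[(0)] almost every straight grid is drawable.
\end{itemize}
Clearly (2) implies (1), and (1) implies (0) by Lemma~\ref{boundary}. By Theorem~\ref{transfer}, (0) implies that every good grid is drawable. This gives (2), and it gives (3) by Theorem~\ref{approx}. Reshetnyak's theorem shows that (3) implies (4).

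Finally assume (4), and extend the $f_k$ by the identity. They converge to $f$ m-strictly on $Q(0,2)$. Almost every straight grid $\Gamma$ is good and has its inner edges on lines given by Lemma~\ref{slices}. Along a subsequence, $d(f_k[e],f[e])\to0$ on every edge of such a grid. Each $f_k|_\Gamma$ is a drawing, so (0) holds.
\end{proof}

\end{document}
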